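\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{problem}{Problem}

\newcommand{\mc}{\mathcal}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\SPID}{\textbf{\textup{SPID}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\res}{\mathord{\restriction}}

\begin{document}
\sloppy
\title{MM$(S)[S]$ and Locally Compact Normal Spaces of Arbitrary Tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that MM$(S)[S]$ implies that a locally compact normal space is paracompact if and only if its closed subspaces of countable extent are Lindel\"of, if and only if it is a $D$-space. This removes countable tightness from characterizations due to Tall and to Dow and Tall. In the same models, every locally compact Dowker space has either a separable closed subspace of Lindel\"of number $2^{\aleph_0}$ or an uncountable discrete family of closed, countably compact, non-compact subspaces. Both results come from a stationary form of the P-ideal Dichotomy.
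\end{abstract}

\section{Introduction}

Throughout, $S$ is a coherent Souslin tree. The axiom $\MM(S)$ is the restriction of Martin's Maximum to those stationary set preserving posets which keep $S$ Souslin. It is consistent relative to a supercompact cardinal \cite{M}; see also \cite[\S3]{DT1}. The phrase \emph{$\MM(S)[S]$ implies $\varphi$} means that $S$ forces $\varphi$ over every model of $\MM(S)$. These extensions are, in particular, models of form $\PFA(S)[S]$.

Tall \cite{T} used models of form $\PFA(S)[S]$ to characterize the locally compact normal spaces that are both paracompact and countably tight, and to exclude several kinds of locally compact Dowker spaces. Dow and Tall \cite{DT1} repaired the proof of a collectionwise Hausdorff theorem on which this work depends, using $\MM(S)[S]$, and sharpened the characterization. Their version is also confined to countably tight spaces. From the same axiom we obtain a characterization of paracompactness for \emph{all} locally compact normal spaces. It is the first case of a decomposition theorem which applies to non-paracompact spaces as well, and which leads to a single statement strengthening all the clauses of the Main Theorem of \cite{T} in these models.

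We quote the following consequences of $\MM(S)[S]$:
\begin{description}
\item[$\aleph_1$-CWH] (in a locally compact normal space, each closed discrete set of size $\le\aleph_1$ expands to a discrete family of open sets \cite{DT1});
\item[$\mathfrak b=2^{\aleph_0}=\aleph_2$] (\cite{L}, \cite{DT1}).
\end{description}
In the ground model we use one consequence of $\MM(S)$:
\begin{description}
\item[NSSAT] (the non-stationary ideal on $\omega_1$ is $\aleph_2$-saturated \cite[\S3]{DT1}).
\end{description}
To these we add:
\begin{description}
\item[SPID] (a P-ideal Dichotomy for stationary subsets of $[\lambda]^\omega$, stated in Section 2).
\end{description}

Section 2 derives the characterization and the decomposition theorem from these principles. Section 3 contains all of the forcing, and shows that $\MM(S)[S]$ implies \SPID. Section 4 deals with Dowker spaces and says what is left open.

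\section{Characterizing paracompactness without countable tightness}

Spaces are Hausdorff, and $L(X)$ is the Lindel\"of number of $X$. A space has \emph{countable extent} if its closed discrete subsets are countable, and is \emph{$\omega$-bounded} if its countable subsets have compact closures. It is a \emph{$D$-space} if, whenever an open $V_x\ni x$ is given for each point $x$, the sets $V_x$ with $x$ in some closed discrete set form a cover. The earlier characterizations are these.

\begin{prop}[\cite{T}, \cite{DT1}]\label{old}
$\MM(S)[S]$ implies that the following are equivalent for a locally compact, normal, countably tight space $X$:
\begin{itemize}
\item[a)] $X$ is paracompact;
\item[b)] $X$ is a $D$-space;
\item[c)] separable closed subspaces of $X$ are Lindel\"of, and $X$ includes no perfect pre-image of $\omega_1$;
\item[d)] separable closed subspaces of $X$ are Lindel\"of, and $X$ includes no copy of $\omega_1$.
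\end{itemize}
\end{prop}

Without countable tightness, a) implies neither c) nor d), as $\omega_1+1$ shows. The subspaces to be forbidden have to be closed ones. Here is the general result.

\begin{thm}\label{char}
$\MM(S)[S]$ implies that the following are equivalent for every locally compact normal space $X$:
\begin{itemize}
\item[a)] $X$ is paracompact;
\item[b)] $X$ is a $D$-space;
\item[c)] every closed subspace of $X$ with countable extent is Lindel\"of;
\item[d)] separable closed subspaces of $X$ are Lindel\"of, and $\omega$-bounded closed subspaces of $X$ are compact;
\item[e)] separable closed subspaces of $X$ have Lindel\"of number $\le\aleph_1$, and countably compact closed subspaces of $X$ are compact;
\item[f)] $\infty$ is a Fr\'echet $\alpha_1$-point of the one-point compactification $X\cup\{\infty\}$.
\end{itemize}
\end{thm}

We explain f) in the language that will be used in the proof.

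\begin{defn}
Ideals consist of countable sets and contain all finite subsets of the underlying set. An ideal $\I$ is a \textbf{P-ideal} if for all $I_n\in\I$ $(n<\omega)$ there is an $I\in\I$ with $I_n\subseteq^*I$ for every $n$, where $\subseteq^*$ is inclusion modulo a finite set. A set is \textbf{orthogonal} to $\I$ if it includes no infinite member of $\I$. For a space $X$, we let $\I(X)$ be the ideal of countable closed discrete subsets of $X$, and $\C(X)$ the family of closed countably compact subsets of $X$.
\end{defn}

For locally compact $X$, the infinite members of $\I(X)$ are the ranges of the sequences in $X$ that converge to $\infty$. Thus $\infty$ is an $\alpha_1$-point exactly when $\I(X)$ is a P-ideal. It is a Fr\'echet point exactly when every set orthogonal to $\I(X)$ has compact closure in $X$.

Theorem \ref{char} will follow from the case $\kappa=\aleph_0$ of:

\begin{thm}\label{dec}
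Assume $\MM(S)[S]$. Let $X$ be a locally compact normal space such that $\I(X)$ is a P-ideal, and let $\kappa$ be an infinite cardinal.
\begin{itemize}
\item[1)] $X$ is a topological sum of subspaces, each the union of $\le\kappa$ members of $\C(X)$, if and only if every member of $\C(X)$ has a neighbourhood covered by $\le\kappa$ members of $\C(X)$.
\item[2)] $X$ is a topological sum of subspaces of Lindel\"of number $\le\kappa$ if and only if $L(C)\le\kappa$ for every $C\in\C(X)$.
\end{itemize}
\end{thm}

The use of $\I(X)$ goes back to Eisworth and Nyikos \cite{EN}. The next two lemmas are known (see \cite{EN}, \cite{NZ}); we include the short proofs.

\begin{lem}\label{pideal}
If $X$ is locally compact and its separable closed subspaces have Lindel\"of number $<\mathfrak b$, then $\I(X)$ is a P-ideal.
\end{lem}

\begin{proof}
Let $I_n\in\I(X)$ and write $\bigcup_nI_n=\{d_k:k<\omega\}$. Cover the closure of this set by fewer than $\mathfrak b$ open sets $U$ with compact closures. For each $U$ choose $f_U\in\omega^\omega$ with $U\cap I_n\subseteq\{d_k:k<f_U(n)\}$ for all $n$, and let $f$ eventually dominate every $f_U$. Then $\bigcup_n\bigl(I_n\setminus\{d_k:k<f(n)\}\bigr)$ has finite intersection with each $U$, and so belongs to $\I(X)$.
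\end{proof}

\begin{lem}\label{orth}
A subset $A$ of a normal space $X$ is orthogonal to $\I(X)$ if and only if $\overline A\in\C(X)$.
\end{lem}

\begin{proof}
If $\overline A$ includes an infinite member of $\I(X)$, expand it by normality to a discrete family of open sets, and pick a point of $A$ from each. This gives an infinite member of $\I(X)$ inside $A$. The converse is clear.
\end{proof}

The proof of Proposition \ref{old} follows Balogh \cite{B}. It first reflects non-paracompactness to a subspace of Lindel\"of number $\aleph_1$, and then looks there for a closed discrete set of boundary points on which to press down. If tightness is uncountable, the boundary points obtained by reflection may all lie in one compact subset of the original space. We therefore need a principle that reflects and produces the closed discrete set simultaneously.

\begin{description}
\item[SPID:] Let $\I$ be a P-ideal on a set $X$, let $\lambda$ be an uncountable cardinal, and let $\langle A_i:i<\lambda\rangle$ list all subsets of $X$ orthogonal to $\I$, possibly with repetitions. Suppose $\mc T\subseteq[\lambda]^\omega$ is stationary and
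\[
x_a\in X\setminus\bigcup_{i\in a}A_i\qquad\text{for each }a\in\mc T.
\]
Then there are a continuous $\subseteq$-increasing sequence $\langle a_\xi:\xi<\omega_1\rangle$ of countable subsets of $\lambda$ and a stationary $E\subseteq\omega_1$ such that $a_\xi\in\mc T$ for $\xi\in E$, the points $x_{a_\xi}$ $(\xi\in E)$ are distinct, and every countable set of these points is in $\I$.
\end{description}

\begin{thm}\label{spid}
$\MM(S)[S]$ implies \SPID.
\end{thm}

We prove this in Section 3. Until the end of the proof of Theorem \ref{dec}, assume $\MM(S)[S]$ and let $X$ be a locally compact normal space for which $\I(X)$ is a P-ideal. List the sets orthogonal to $\I(X)$ as $\langle A_i:i<\lambda\rangle$, with $\lambda$ uncountable, and put
\[
X_b=\bigcup_{i\in b}\overline{A_i}\qquad(b\subseteq\lambda).
\]
By Lemma \ref{orth}, $\C(X)=\{\overline{A_i}:i<\lambda\}$. In particular $X_\lambda=X$. A set all of whose countable subsets are in $\I(X)$ has finite intersection with each compact set. So the set of points supplied by \SPID{} is closed discrete in $X$.

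\begin{lem}\label{extent}
If $F\subseteq X$ is closed and has countable extent, then $F\subseteq X_a$ for some countable $a$.
\end{lem}

\begin{proof}
Otherwise pick $x_a\in F\setminus X_a$ for every $a\in[\lambda]^\omega$. Then \SPID{} gives an uncountable closed discrete subset of $F$.
\end{proof}

That much also follows from the ordinary P-ideal Dichotomy \cite{EN}. Stationarity is needed for the next lemma, which is the main step.

\begin{lem}\label{closed}
There is a function $\varphi:[\lambda]^{<\omega}\to\lambda$ such that $X_b$ is closed in $X$ for every $b\subseteq\lambda$ that is closed under $\varphi$.
\end{lem}

\begin{proof}
Suppose that $\mc T=\{a\in[\lambda]^\omega:X_a\text{ is not closed}\}$ is stationary. Choose $x_a\in\overline{X_a}\setminus X_a$ for $a\in\mc T$, and take $\langle a_\xi:\xi<\omega_1\rangle$ and $E$ from \SPID. By \textbf{$\aleph_1$-CWH} there is a discrete family of open sets $U_\xi\ni x_{a_\xi}$, $\xi\in E$. For each $\xi\in E$ choose $i(\xi)\in a_\xi$ such that $U_\xi$ meets $\overline{A_{i(\xi)}}$. If $\xi$ is a limit, then $i(\xi)\in a_\eta$ for some $\eta<\xi$. By pressing down, one $\eta$ works for uncountably many $\xi$. As $a_\eta$ is countable, a single $\overline{A_i}$ meets uncountably many $U_\xi$. This contradicts its countable compactness.

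So $\mc T$ is non-stationary, and there is a $\varphi:[\lambda]^{<\omega}\to\lambda$ under which no member of $\mc T$ is closed. Thus $X_a$ is closed for every countable $\varphi$-closed $a$, the case of finite $a$ being trivial.

Now let $b$ be any $\varphi$-closed set, and suppose $x\in\overline{X_b}\setminus X_b$. We choose countable $\varphi$-closed sets $a_0\subseteq a_1\subseteq\dots\subseteq b$, compact neighbourhoods $W_0\supseteq W_1\supseteq\cdots$ of $x$, and points $z_n$, with
\[
W_n\cap X_{a_n}=\emptyset,\qquad z_n\in W_n\cap X_{a_{n+1}}.
\]
Given $a_n$, the neighbourhood $W_n$ exists because $X_{a_n}$ is closed and omits $x$. We then pick $z_n\in W_n\cap X_b$ and take $a_{n+1}$ large enough. The sequence $\langle z_n\rangle$ has a cluster point $z\in\bigcap_nW_n$. The set $a=\bigcup_na_n$ is countable and $\varphi$-closed, so $z\in X_a=\bigcup_nX_{a_n}$. This contradicts the choice of the $W_n$.
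\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
A countably compact subspace of a topological sum meets only finitely many summands. This proves ``only if'' in both parts.

For ``if'' in 1), choose for each $i<\lambda$ a set $\psi(i)\subseteq\lambda$ of size $\le\kappa$ such that $\overline{A_i}$ lies in the interior of $X_{\psi(i)}$. Call $b\subseteq\lambda$ \emph{good} if it is $\varphi$-closed and $\psi(i)\subseteq b$ for all $i\in b$. If $b$ is good, then $X_b$ is open by the choice of $\psi$ and closed by Lemma \ref{closed}.

We show by induction on $|b|$ that, for good $b$, the set $X_b$ has a partition into clopen sets, each the union of $\le\kappa$ members of $\C(X)$. This is trivial if $|b|\le\kappa$. If $|b|=\mu>\kappa$, enumerate $b$ in type $\mu$, and let $b_\xi$ be the least good set containing the first $\xi$ elements. Then $\langle b_\xi:\xi<\mu\rangle$ is a continuous chain with union $b$, and $|b_\xi|\le|\xi|+\kappa<\mu$. The clopen sets $X_{b_0}$ and $X_{b_{\xi+1}}\setminus X_{b_\xi}$ partition $X_b$. Intersect $X_{b_{\xi+1}}\setminus X_{b_\xi}$ with the pieces of the partition already obtained for $X_{b_{\xi+1}}$. Since closed subsets of members of $\C(X)$ are in $\C(X)$, the resulting partition of $X_b$ is as required. Taking $b=\lambda$ proves 1).

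For ``if'' in 2), each member of $\C(X)$ is covered by $\le\kappa$ open sets with compact closures. So 1) applies, and each summand is a union of $\le\kappa$ sets of Lindel\"of number $\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
The first two implications are standard. A locally compact paracompact space is a sum of $\sigma$-compact spaces, and so is a $D$-space. The $D$-property passes to closed subspaces, and together with countable extent it gives countable subcovers. Hence a) $\Rightarrow$ b) $\Rightarrow$ c).

c) $\Rightarrow$ d). Separable closed subspaces have countable extent by \textbf{$\aleph_1$-CWH}, and so are Lindel\"of. An $\omega$-bounded closed subspace is countably compact, hence Lindel\"of by c), hence compact.

d) $\Rightarrow$ e). If $C\in\C(X)$, the closure of a countable subset of $C$ is Lindel\"of and countably compact. So $C$ is $\omega$-bounded, and therefore compact.

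e) $\Rightarrow$ f). Apply Lemmas \ref{pideal} and \ref{orth}, recalling that $\mathfrak b=\aleph_2$.

f) $\Rightarrow$ a). Here $\I(X)$ is a P-ideal. Each member of $\C(X)$ is closed and orthogonal to $\I(X)$, so it is compact. By part 2) of Theorem \ref{dec}, $X$ is a sum of regular Lindel\"of spaces.
\end{proof}

Neither half of e) can be dropped, and the bound $\aleph_1$ is the largest possible. The space $\omega_1$ satisfies the first half. Van Douwen \cite{vD} constructed in ZFC a separable, locally compact, normal, non-paracompact space with a $G_\delta$-diagonal. It satisfies the second half and has Lindel\"of number $\le2^{\aleph_0}=\aleph_2$. Also, it would not suffice in d) to forbid closed perfect pre-images of $\omega_1$, since the ordinal space $\omega_2$ has none.

\section{A stationary P-ideal Dichotomy}

We now prove Theorem \ref{spid}. Our poset is a variant of Todorcevic's side condition poset for obtaining the P-ideal Dichotomy from $\PFA(S)[S]$ \cite{To}. The closest earlier result is that $\PFA(S)[S]$ implies the axiom $\mathbf P_{22}$ of \cite{EN}, a stationary dichotomy for P-ideals on stationary subsets of $\omega_1$ \cite{DT3}. The way we use \textbf{NSSAT} comes from the theory of projective stationary sets \cite{FJ}.

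The members of $S$ are functions on countable ordinals, ordered by inclusion, and $\hgt s$ is the domain of $s$. Coherence means that any two members differ at only finitely many points of their common domain, and that $s\cup t\res[\hgt s,\hgt t)\in S$ whenever $s,t\in S$ and $\hgt s\le\hgt t$. We identify a cofinal branch with its union. Recall that $S$ has the countable chain condition and adds no countable sets of ordinals, and that every cofinal branch is generic. If $g$ is generic and $S\in M\prec H(\theta)$, with $\theta$ large and regular, then $M[g]\prec H(\theta)^{V[g]}$ and $M[g]\cap V=M$.

Work in a model $V$ of $\MM(S)$. Suppose $s^*\in S$ forces that $\dot\I$, $\langle\dot A_i:i<\lambda\rangle$, $\dot{\mc T}$ and $\langle\dot x_a:a\in\dot{\mc T}\rangle$ satisfy the hypotheses of \SPID. We may assume the underlying set is a cardinal $\mu$. It suffices to find an extension of $s^*$ that forces the conclusion.

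Fix a regular $\theta>2^{\lambda+\mu}$ such that all these objects are in $H(\theta)$. A \emph{model} will be a countable $M\prec H(\theta)$ containing them, and $\delta_M=M\cap\omega_1$. An \emph{entry} with model $M$ is either the \emph{blank} entry $\langle M\rangle$ or a \emph{marked} entry $\langle M,s,x,b\rangle$. In a marked entry we require that $s^*\subseteq s\in S$, $\hgt s\ge\delta_M$, $x<\mu$, $b\subseteq\mu$ is countable, and $s$ forces
\[
M\cap\lambda\in\dot{\mc T},\qquad \dot x_{M\cap\lambda}=x,\qquad b\in\dot\I,\qquad I\subseteq^*b\ \text{ for all }I\in\dot\I\cap M.
\]
For such an entry we have:
\begin{itemize}
\item[$(*)$] If $g$ is a generic branch through $s$, then no set $B\subseteq\mu$ with $x\in B\in M[g]$ is orthogonal to $\dot\I[g]$.
\end{itemize}
Indeed, such a $B$ would equal $\dot A_i[g]$ for some $i\in M[g]\cap\lambda=M\cap\lambda$, contrary to the hypothesis on $\dot x_{M\cap\lambda}$. In particular, $x\notin M$.

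Let $\mc W$ be the set of models of marked entries.

\begin{lem}\label{proj}
There is a stationary $T\subseteq\omega_1$ such that $\{M\in\mc W:\delta_M\in R\}$ is stationary in $[H(\theta)]^\omega$ for every stationary $R\subseteq T$.
\end{lem}

\begin{proof}
First, $\mc W$ is stationary. If $\mc K$ is a club of models, then $\{M\cap\lambda:M\in\mc K\}$ includes all members of $[\lambda]^\omega$ closed under some function. This remains true after forcing with $S$. So some $s\supseteq s^*$ forces $M\cap\lambda\in\dot{\mc T}$ for some $M\in\mc K$. Since $\dot\I$ is forced to be a P-ideal and no countable sets of ordinals are added, we can extend $s$ to decide suitable $x$ and $b$.

Suppose there is no such $T$. By \textbf{NSSAT}, there are stationary sets $R_\xi$ $(\xi<\omega_1)$ whose diagonal union includes a club, and clubs $\mc K_\xi$ such that no $M\in\mc W\cap\mc K_\xi$ has $\delta_M\in R_\xi$. For club many $M$ we have $M\in\mc K_\xi$ for all $\xi<\delta_M$, and $\delta_M\in R_\xi$ for some $\xi<\delta_M$. No such $M$ is in $\mc W$, a contradiction.
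\end{proof}

Say that one entry is \emph{earlier} than another if it belongs to the model of the other. Let $\PP$ consist of the finite sets of entries that are linearly ordered by this relation. Put $q\le p$ if $q\supseteq p$ and the following holds:
\begin{quote}
whenever $\langle M,s,x,b\rangle\in p$, $\langle M',s',x',b'\rangle\in(q\setminus p)\cap M$ and $s'\subseteq s$, we have $x'\in b$.
\end{quote}
This relation is transitive. If the model of an entry $m$ contains $p$, then $p\cup\{m\}\le p$. Let $\chi$ be a sufficiently large regular cardinal.

\begin{lem}\label{generic}
Let $N\prec H(\chi)$ be countable and contain the objects above. If $q\in\PP$ has an entry with model $M=N\cap H(\theta)$, then $(q,t)$ is $(N,\PP\times S)$-generic for every $t\in S$.
\end{lem}

\begin{proof}
Let $D\in N$ be dense and open in $\PP\times S$, and let $\delta=\delta_M$. By extending, we may assume that $(q,t)\in D$, and that $\hgt t$ is at least $\delta$ and at least the height of the node in each marked entry of $q$. We must find a member of $D\cap N$ compatible with $(q,t)$.

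Let $q_0=q\cap M$. List $q\setminus q_0$ in increasing order as $m_1,\dots,m_k$, with models $M=M_1,\dots,M_k$. If $m_j$ is marked, write $m_j=\langle M_j,s_j,x_j,b_j\rangle$ and call $j$ marked. By coherence, there is a $\gamma<\delta$ such that every $s_j$ agrees with $t$ on $[\gamma,\delta)$. Call a marked $j$ \emph{active} if $s_j$ agrees with $t$ on all of $[\gamma,\hgt s_j)$.

A \emph{copy} is a pair $(q',t')\in D$ such that $q'$ consists of $q_0$ followed by $k$ entries $m'_1,\dots,m'_k$, where $m'_j$ is marked exactly when $j$ is, and for each marked $m'_j=\langle M'_j,s'_j,x'_j,b'_j\rangle$:
\begin{itemize}
\item[i)] $\gamma\le\hgt s'_j\le\hgt t'$ and $s'_j\res\gamma=s_j\res\gamma$;
\item[ii)] $s'_j$ agrees with $t'$ on $[\gamma,\hgt s'_j)$ if and only if $j$ is active.
\end{itemize}
The set of copies belongs to $N$, and $(q,t)$ is a copy. It suffices to find a copy $(q',t')\in N$ such that $t'\subseteq t$ and
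\begin{equation}\label{goal}
x'_j\in b_i\quad\text{whenever $j$ is active, $i$ is marked and }s_i\res\gamma=s_j\res\gamma.
\end{equation}
To see this, note that $q'\subseteq M$, so $q\cup q'$ is a condition. It extends $q'$, since it only adds later entries to $q'$. To check that it extends $q$, suppose $s'_j\subseteq s_i$. Then $s_i\res\gamma=s_j\res\gamma$ by i). The functions $s'_j$, $s_i$, $t$ and $t'$ all agree on $[\gamma,\hgt s'_j)\subseteq[\gamma,\delta)$, so $j$ is active by ii). Hence $x'_j\in b_i$, as required.

The existence of such a copy is absolute, so we may argue in $V[g]$, where $g$ is a generic branch through $t$. For active $j$, let
\[
g_j=s_j\res\gamma\ \cup\ g\res[\gamma,\omega_1),\qquad \I_j=\dot\I[g_j].
\]
Then $g_j$ is a generic branch through $s_j$. Each of $g$, $g_j$ is definable from the other and a parameter in $M$. So $M_i[g_j]=M_i[g]$ for all $i$, and $\I_j\in M[g]$.

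Let $j_1<\dots<j_n$ be the active indices. Let $F_n\subseteq\mu^n$ be the set of tuples $\langle x'_{j_1},\dots,x'_{j_n}\rangle$ arising from copies $(q',t')$ with $t'\subseteq g$. Its canonical name is in $N\cap H(\theta)$, so $F_n\in M[g]$. For $l<n$ define, by downward recursion,
\[
F_l=\bigl\{\sigma\in\mu^l:\{x:\sigma^\frown x\in F_{l+1}\}\text{ is not orthogonal to }\I_{j_{l+1}}\bigr\}.
\]
All the $F_l$ are in $M[g]$.

We claim that $\sigma_l=\langle x_{j_1},\dots,x_{j_l}\rangle\in F_l$ for every $l\le n$. This holds for $l=n$. Suppose it holds for $l+1$, and put $j=j_{l+1}$. Since $\sigma_l\in M_j$, the set $\{x:\sigma_l{}^\frown x\in F_{l+1}\}$ belongs to $M_j[g_j]$. It contains $x_j$, so by $(*)$ it is not orthogonal to $\I_j$. This proves the claim. In particular, the empty sequence is in $F_0$.

We now build a member of $F_n\cap M$, one term at a time. Suppose $\sigma\in F_l\cap M$ with $l<n$, and put $j=j_{l+1}$. By elementarity there is an infinite $I\in\I_j\cap M[g]$ such that $\sigma^\frown x\in F_{l+1}$ for all $x\in I$. As $I$ is a countable set of ordinals, $I\in M[g]\cap V=M$, and so $I\subseteq M$. By elementarity again, some $u\subseteq g_j$ with $u\in M\cap S$ forces $I\in\dot\I$. If $i$ is marked and $s_i\res\gamma=s_j\res\gamma$, then $s_i\res\delta=g_j\res\delta$. Hence $u\subseteq s_i$, and therefore $I\subseteq^*b_i$. So we can extend $\sigma$ by a point of $I$ that lies in all of these finitely many $b_i$.

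After $n$ steps we have a tuple in $F_n\cap M$. By elementarity it arises from a copy $(q',t')\in N[g]\cap V=N$ with $t'\subseteq g$. Since $\hgt t'<\delta$, we have $t'\subseteq t$, and (\ref{goal}) holds by construction.
\end{proof}

It follows that $\PP$ is proper. It also keeps $S$ Souslin. For if $\dot A\in N$ names a maximal antichain of $S$, apply the lemma to the dense set of pairs $(p,u)$ such that $p$ forces $u$ to extend a member of $\dot A$. We see that $q$ forces every node of height $\delta_M$ to extend a member of $\dot A$, and hence forces $\dot A$ to be countable.

The union of a $\PP$-generic filter is a chain of entries. Let $\dot E$ name the set of all $\delta_M$ such that $M$ is the model of a marked entry of this chain, and $M$ is the union of the models of the earlier entries. Fix $T$ as in Lemma \ref{proj}. Let $\dot\QQ$ name the poset of closed countable subsets of $\dot E\cup(\omega_1\setminus T)$, ordered by end-extension, and let $\dot C$ name the club that it adds.

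\begin{lem}\label{ssp}
$\PP*\dot\QQ$ preserves stationary subsets of $\omega_1$ and keeps $S$ Souslin.
\end{lem}

\begin{proof}
Let $R\subseteq T$ be stationary, let $p\in\PP$, and let $\dot K$ be a $\PP$-name for a club. Choose $N$ as in Lemma \ref{generic}, containing $p$ and $\dot K$, with $M=N\cap H(\theta)\in\mc W$ and $\delta_M\in R$. Let $m$ be a marked entry with model $M$. The condition $p\cup\{m\}$ is $(N,\PP)$-generic, so it forces $\delta_M\in\dot K$. For each $z\in M$, the conditions having an entry whose model contains $z$ form a dense set in $N$. Hence $p\cup\{m\}$ also forces $\delta_M\in\dot E$. Thus $R\cap\dot E$ is forced to be stationary.

Since $\PP$ is proper, it follows that every stationary set from $V$ has stationary intersection with $\dot E\cup(\omega_1\setminus T)$ in $V^{\PP}$. Shooting a club through a stationary set preserves $\omega_1$ and the stationary subsets of that set \cite{BHK}. This proves the first assertion.

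For the second, work in $V^{\PP}$. Let $\dot A$ be a $\QQ$-name for a maximal antichain of $S$, and let $c_0\in\QQ$. Take a countable $N\prec H(\chi)$ containing the relevant objects, with $\delta=N\cap\omega_1$ in $\dot E\cup(\omega_1\setminus T)$. Suppose $c\in\QQ\cap N$ and $\hgt t=\delta$. The nodes that some $c'\le c$ forces to extend a member of $\dot A$ form a dense open subset of $S$ belonging to $N$. As $S$ is Souslin, this set contains a predecessor of $t$, and a witness $c'$ can be found in $N$. Treating the countably many $t$ in turn, build a decreasing sequence in $\QQ\cap N$ below $c_0$ whose maxima converge to $\delta$. Its union, with $\delta$ added, is a condition forcing $\dot A$ to be countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spid}]
Fix in $V$ an enumeration of each model in type $\omega$. For $0<\delta<\omega_1$ and $n<\omega$, consider the conditions $(p,\dot c)\in\PP*\dot\QQ$ that force some particular ordinal above $\delta$ into $\dot C$ and satisfy one of the following:
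\begin{itemize}
\item[i)] for some $\beta<\delta$, the condition forces $\dot C\cap(\beta,\delta]=\emptyset$;
\item[ii)] the condition forces $\delta\in\dot C$; and if $\delta\in T$, then $p$ has a marked entry whose model $M$ satisfies $\delta_M=\delta$, and an earlier entry whose model contains the $n$th element of $M$.
\end{itemize}
These conditions form a dense set. By $\MM(S)$ and Lemma \ref{ssp}, some filter $H$ meets all $\aleph_1$ of these sets.

Let $\Gamma$ be the union of the first coordinates of the members of $H$. It is a chain of entries, and distinct entries have distinct ordinals $\delta_M$. Let $C$ be the set of non-zero ordinals that some member of $H$ forces into $\dot C$. Then $C$ is a club. For each $\delta\in C\cap T$ there is a marked entry $m_\delta=\langle M_\delta,s_\delta,x_\delta,b_\delta\rangle\in\Gamma$ such that $M_\delta\cap\omega_1=\delta$ and $M_\delta$ is the union of the models of the earlier entries of $\Gamma$. Put
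\[
a_\xi=\lambda\cap\bigcup\{M:M\text{ is the model of an entry of }\Gamma\text{ and }\delta_M<\xi\}.
\]
This is a continuous increasing sequence of countable sets, and $a_\delta=M_\delta\cap\lambda$ for $\delta\in C\cap T$.

Some $s\supseteq s^*$ forces the set $E=\{\delta\in C\cap T:s_\delta\subseteq g\}$ to be stationary, where $g$ is the generic branch. Otherwise, by the countable chain condition, $s^*$ would force $E$ to miss some club $K\in V$, and any $s_\delta$ with $\delta\in K\cap C\cap T$ would give a contradiction.

Let $g$ be generic through $s$. For $\delta\in E$ we have $a_\delta\in\mc T$ and $x_{a_\delta}=x_\delta$. These points are distinct, since $x_\delta\notin M_\delta$, while $x_\eta\in M_\delta$ for $\eta\in E\cap\delta$. Fix $\delta\in E$ and $(p,\dot c)\in H$ with $m_\delta\in p$. Suppose $\eta\in E\cap\delta$ and $m_\eta\notin p$. Then $s_\eta\subseteq s_\delta$, and $m_\eta$ belongs to some extension of $p$. So $x_\eta\in b_\delta$ by the definition of the order. Thus
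\[
\{x_\eta:\eta\in E\cap\delta\}\subseteq^*b_\delta\in\I.
\]
As $E$ is unbounded, every countable subset of $\{x_\delta:\delta\in E\}$ is in $\I$.
\end{proof}

\section{MM$(S)[S]$ and Locally Compact Dowker Spaces}

A \emph{Dowker space} is a normal space that is not countably paracompact. The Main Theorem of \cite{T} rules out locally compact Dowker spaces in eight classes. In each class, either by hypothesis or by arguments in \cite[\S6]{T}, the separable closed subspaces have Lindel\"of number $\le\aleph_1$, and the space either has countable extent or includes no perfect pre-image of $\omega_1$. Nyikos and Zdomskyy \cite{NZ} showed from $\MM(S)[S]$ that a locally compact Dowker space which is hereditarily normal, or has size $\aleph_1$, must have uncountable extent. The following theorem covers all these cases. It also applies to many spaces which have both uncountable extent and perfect pre-images of $\omega_1$.

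\begin{mainthm}
Assume $\MM(S)[S]$. Every locally compact Dowker space has either
\begin{itemize}
\item[a)] a separable closed subspace of Lindel\"of number $2^{\aleph_0}$, or
\item[b)] an uncountable discrete family of closed countably compact subspaces, none of which has a closed neighbourhood of countable extent. In particular, none of them is compact.
\end{itemize}
\end{mainthm}

We use the following form of Dowker's criterion.

\begin{lem}[\cite{D}]\label{dowker}
A normal space is countably paracompact if and only if every increasing open cover $\{U_n:n<\omega\}$ is refined by a countable closed cover.
\end{lem}

The first step is to find one subspace of the kind described in b).

\begin{thm}\label{cp}
Assume $\MM(S)[S]$. Let $X$ be locally compact and normal, and suppose $\I(X)$ is a P-ideal. If every member of $\C(X)$ has a closed neighbourhood of countable extent, then $X$ is a topological sum of countable unions of members of $\C(X)$, and $X$ is countably paracompact.
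\end{thm}

\begin{proof}
The decomposition follows from Lemma \ref{extent} and part 1) of Theorem \ref{dec}, with $\kappa=\aleph_0$. Write each summand $Y$ as $\bigcup_{k<\omega}C_{Y,k}$ with $C_{Y,k}\in\C(X)$. If $\{U_n:n<\omega\}$ is an increasing open cover, each $C_{Y,k}$ lies in some $U_n$. So the sets
\[
F_{n,k}=\bigcup\{C_{Y,k}:Y\text{ is a summand and }C_{Y,k}\subseteq U_n\}
\]
form a countable closed cover refining it.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $X$ be a locally compact Dowker space for which a) fails. Separable regular spaces have weight $\le2^{\aleph_0}=\aleph_2$, so the separable closed subspaces of $X$ have Lindel\"of number $\le\aleph_1$. By Lemma \ref{pideal}, $\I(F)$ is a P-ideal for every closed $F\subseteq X$. Define the sets $X_b$ as in Section 2, and take $\varphi$ from Lemma \ref{closed}.

Fix an increasing open cover $\{U_n:n<\omega\}$ that no countable closed cover refines. Call a set \emph{small} if it is covered by countably many closed sets, each included in some $U_n$. The small sets are closed under countable unions and include the members of $\C(X)$, but $X$ is not small. By normality, each small set lies in a small open set. By Lemma \ref{dowker}, countably paracompact closed subspaces are small.

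If $O$ is small and open, then $X\setminus O$ is not small, and so is not countably paracompact. By Theorem \ref{cp}, it includes a $C\in\C(X)$ with no closed neighbourhood of countable extent in $X\setminus O$. Then $C$ has no such neighbourhood in $X$ either.

We can therefore choose, by recursion on $\xi<\omega_1$, a continuous increasing sequence of countable $\varphi$-closed sets $a_\xi$, an increasing sequence of small open sets $O_\xi$, and sets $C_\xi\in\C(X)$ with no closed neighbourhood of countable extent, so that
\[
X_{a_\xi}\subseteq O_\xi,\qquad C_\xi\subseteq X_{a_{\xi+1}}\setminus O_\xi.
\]
Indeed, given $a_\xi$, the set $X_{a_\xi}\cup\bigcup_{\eta<\xi}O_\eta$ is small. This gives $O_\xi$; we then choose $C_\xi$, and then $a_{\xi+1}$.

It remains to check that $\{C_\xi:\xi<\omega_1\}$ is discrete. Let $b=\bigcup_\xi a_\xi$. By Lemma \ref{closed}, $X\setminus X_b$ is open. Neither this set nor $O_0$ meets any $C_\zeta$. By continuity, every remaining point is in $X_{a_{\xi+1}}\setminus X_{a_\xi}$ for some $\xi$, and so has the open neighbourhood $O_{\xi+1}\setminus X_{a_\xi}$. This neighbourhood misses $C_\zeta$ for $\zeta<\xi$, since $C_\zeta\subseteq X_{a_\xi}$. It misses $C_\zeta$ for $\zeta>\xi$, since $O_{\xi+1}\subseteq O_\zeta$.
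\end{proof}

For comparison with \cite{T}, we restate the conclusion in terms of $\omega_1$. We need:

\begin{lem}[\cite{DT2}]\label{ppi}
$\PFA(S)[S]$ implies that every locally compact, countably compact, non-compact space includes a perfect pre-image of $\omega_1$, and that every countably tight perfect pre-image of $\omega_1$ includes a copy of $\omega_1$.
\end{lem}

\begin{cor}
Assume $\MM(S)[S]$. Let $X$ be a locally compact Dowker space whose separable closed subspaces have Lindel\"of number $\le\aleph_1$. Then $X$ includes an uncountable discrete family of perfect pre-images of $\omega_1$. If $X$ is countably tight, it has a closed subspace homeomorphic to the sum of $\aleph_1$ copies of $\omega_1$.
\end{cor}

\begin{proof}
Apply Lemma \ref{ppi} to each member of the family in b). Copies of $\omega_1$ are $\omega$-bounded, and so are closed in a countably tight space.
\end{proof}

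The Main Theorem is not provable in ZFC. Under $\diamondsuit$ there is a locally compact Dowker space in which separable closed subspaces have Lindel\"of number $\le\aleph_1$ and closed discrete sets are countable (see \cite[\S6]{T}), so the Corollary fails there. For the Main Theorem as stated, the assumption $2^{\aleph_0}=\aleph_2$ in our models is what allows a) to be expressed in terms of the continuum; it is the version with ``Lindel\"of number $>\aleph_1$'' in a) that this example refutes.

Theorem \ref{char} has no hypothesis on the space beyond local compactness and normality. The results of this section are less complete: we have not decided whether it is consistent that there are no locally compact Dowker spaces at all. Alternative a) holds for van Douwen's space, by Theorem \ref{char}. Alternative b) also occurs among locally compact normal spaces, as we now show. So a further use of the Dowker property would be needed to exclude either one.

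\begin{example}
Take finite-to-one functions $e_\alpha:\alpha+1\to\omega$ $(\alpha<\omega_1)$, any two of which differ at only finitely many points of their common domain \cite{W}. Let $Y=\omega_1\cup(\omega_1\times\omega)$, with the points of $\omega_1\times\omega$ isolated. A basic neighbourhood of $\alpha$ is
\[
(\beta,\alpha]\cup\{(\xi,n):\beta<\xi\le\alpha,\ n\ge e_\alpha(\xi)\},\qquad -1\le\beta<\alpha,
\]
with finitely many points of $\omega_1\times\omega$ removed. These sets are open by coherence and compact by induction on $\alpha$. The space $Y$ is normal, since it retracts onto $\omega_1$ and all its other points are isolated. Its separable closed subspaces are countable. Each row $\omega_1\times\{n\}$ is closed discrete, because the $e_\alpha$ are finite-to-one. Every neighbourhood of $\omega_1$ meets every column $\{\xi\}\times\omega$, and so includes uncountably many points of some row. Hence the sum of $\aleph_1$ copies of $Y$ satisfies b).
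\end{example}

\begin{problem}
Does $\MM(S)[S]$ imply that a locally compact normal space is countably paracompact if its separable closed subspaces are Lindel\"of? What if the space has Lindel\"of number $\aleph_1$?
\end{problem}

\end{document}
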